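\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
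\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Imag}{Im}

\title[Optimal bounds for real multiplication]{Optimal geometric torsion and isogeny bounds for abelian varieties with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a nonisotrivial $n$-dimensional abelian variety with real multiplication over the function field of a complex curve of genus $g$. If $A$ has a place of bad reduction, we show that it has at most $(c(g+1))^{2n/3}$ rational torsion points, where $c$ is an absolute constant. This is optimal up to the value of $c$, for every field of multiplication. With no hypothesis on the reduction, we show that if $A$ has a $\fp$-isogeny for a prime $\fp$ above $p$, in particular if it has a rational point of order $p$, then $p\le c(n)(g+1)$. For isogenies the linear growth is optimal. The first proof uses potential theory on an infinite cover of the curve, and the second uses reduction modulo $p$.
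\end{abstract}

\maketitle

\section*{Statement of Results}

Let $C$ be a smooth projective complex curve of genus $g$, with function field $K$. The level structures that an elliptic curve over $K$ can carry are governed by the genera of the modular curves (\emph{cf.} \cite{levin}):

\begin{theorem*}[Classical] There is an absolute constant $c$ such that the following holds for every nonisotrivial elliptic curve $E/K$. If $E(K)_\tor\cong\Z/a\oplus\Z/b$ with $a\mid b$, then $ab^2\le c(g+1)$. If $E$ has a $K$-rational isogeny of prime degree $p$, then $p\le c(g+1)$.
\end{theorem*}

In higher dimensions $C$ no longer covers the moduli space, and there is no genus formula to appeal to. Let $F$ be a totally real field of degree $n$. We say that an $n$-dimensional abelian variety $A/K$ has \emph{real multiplication} by $\OO_F$ if it is equipped with a ring embedding $\OO_F\to\End_K(A)$. For these varieties the geometric torsion conjecture was settled in \cite{BT}:

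\begin{theorem*}[Bakker--Tsimerman] If $A/K$ is nonisotrivial with real multiplication, then $A(K)_\tor$ is killed by an integer $N(g,n)$ depending only on $g$ and $n$.
\end{theorem*}

Looper and Yap \cite{LY} have since proved the conjecture for all abelian varieties with trivial trace, with an inexplicit bound depending on the dimension and on the gonality of $C$. Gao and Gu \cite{GG} showed that $|A(K)_\tor|\le c(n)(g+1)^{16n}$ if no factor of $A$ has good reduction everywhere, and Huang \cite{huang} obtained $c(n)(g+1)^{8n}$ if $A$ has trivial trace and good reduction everywhere. For real multiplication, Memariansorkhabi \cite{mem} showed that one can take $N(g,n)=m!$ with $m<(4\pi n\max\{1,2g-2\})^{2n}$.

Our purpose is to find the true order of growth, by extending both halves of the classical theorem to real multiplication. Note that $A(K)_\tor$ is a finite $\OO_F$-module with two generators.

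\begin{introthm}\label{torsion}
Let $A/K$ be a nonisotrivial abelian variety with real multiplication by $\OO_F$, and write $A(K)_\tor\cong\OO_F/\fm\oplus\OO_F/\fn$ with $\fm\mid\fn$. If $A$ has at least one place of bad reduction, then
\[\Nm(\fm\fn^2)\le\bigl(2^{84}(g+1)\bigr)^n.\]
\end{introthm}

As $\Nm\fm\le\Nm\fn$, this gives the

\begin{introcor}\label{order}
In the same situation,
\[|A(K)_\tor|\le\bigl(2^{84}(g+1)\bigr)^{2n/3}\qquad\text{and}\qquad\Nm(\fn)\le\bigl(2^{84}(g+1)\bigr)^{n/2}.\]
\end{introcor}

Apart from the constant $2^{84}$, which we have not tried to optimize, all three bounds are best possible for every $F$. Indeed, let $a\mid b$ with $b\ge5$, and let $E$ be the universal elliptic curve over the modular curve of level $\Gamma(a)\cap\Gamma_1(b)$. Then $g+1\le ab^2$, while $A=E\otimes\OO_F$ has bad reduction at the cusps and $A(K)\supset\OO_F/a\oplus\OO_F/b$.

Even Corollary \ref{order} bounds the \emph{primes} dividing $|A(K)_\tor|$ only by a power of $g$ whose exponent is proportional to $n$, as do the polynomial bounds quoted above. Our second result removes the dimension from the exponent, and it needs no reduction hypothesis. For a prime $\fp\subset\OO_F$, we say that $A$ has a \emph{$\fp$-isogeny} if the two-dimensional $\OO_F/\fp$-vector space $A[\fp]$ contains a line defined over $K$.

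\begin{introthm}\label{isogeny}
Let $A/K$ be any nonisotrivial abelian variety with real multiplication by $\OO_F$. If $A$ has a $\fp$-isogeny for some prime $\fp$ above $p$, then
\[p\le\max\bigl\{(10n)^{8n},\ 2n\cdot27^n\,g\bigr\}.\]
In particular, this bound holds for every prime $p$ dividing $|A(K)_\tor|$.
\end{introthm}

There is no restriction on the ramification or on the residue degree of $\fp$. The modular curve $X_0(p)$ has genus at most $(p+1)/12$, and over it $E\otimes\OO_F$ has a $\fp$-isogeny for each $\fp\mid p$. Thus for large $p$ the least genus of a curve in the Hilbert modular stacks $X_0(\fp)$ has exact order $p$, with constants depending only on $n$.

Theorem \ref{isogeny} comes from a lower bound for the height $h(A)$, the degree of the Hodge bundle of the N\'eron model of $A$ over $C$.

\begin{introthm}\label{height}
Let $A/K$ be nonisotrivial with real multiplication by $\OO_F$, and suppose $A[3]\subset A(K)$. If $A$ has a $\fp$-isogeny for some $\fp$ above $p\neq3$, then $h(A)\ge p-1$.
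\end{introthm}

For comparison, the universal elliptic curve of level $\Gamma(3)\cap\Gamma_0(p)$ has height $p+1$.

The two proofs are quite different. The method of \cite{BT}, which builds on Hwang--To \cite{HT}, estimates the volume of $C$ in a ball or horoball that embeds in the moduli space. For full level $b$ the embedded horoballs at a cusp account for an area of about $b^2$, and we need $b^3$. We therefore continue a vanishing cycle far beyond its horoball, along the level sets of a Green function. Two continuations are congruent to each other, so they cannot both be short unless the period lattice is very skew. The main work is to show that at least half of each level set avoids this exception. For this we use a drift function of the kind introduced by Margulis (see \cite{EM}).

For Theorem \ref{height} we reduce $C$ modulo $p$. Constraining the degree of a curve by specializing it goes back to Koll\'ar \cite{kollar}, and our model is the Deligne--Rapoport description of $X_0(p)$ \cite{DR}. A Riemann--Roch computation shows that the line bundles which Raynaud \cite{raynaud} attaches to the kernels of our isogenies cannot all be numerically trivial. A positivity argument taken from R\"ossler \cite{rossler} and Yuan \cite{yuan} then converts this into a bound for the height.

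Some natural questions are left unanswered. We expect Theorem \ref{torsion} to hold when $A$ has good reduction everywhere, but our proof needs a cusp. Theorem \ref{isogeny} is optimal for isogenies, but for torsion primes the modular curves suggest the order $\sqrt g$. Finally, all of our bounds involve the genus and not the gonality.

\subsection*{Outline}
Section \ref{families} sets up Hodge norms and translates torsion into congruences for traces. In Section \ref{areas} we bound areas by means of Green functions and show that the punctures contribute little to the area of the base. Theorem \ref{torsion} is proved in Section \ref{torsionsection}. Section \ref{modp}, which is independent of Sections \ref{areas} and \ref{torsionsection}, contains the proof of Theorem \ref{height}. We deduce Theorem \ref{isogeny} in Section \ref{isogenysection}.

\section{Families with real multiplication}\label{families}

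Throughout, $A/K$ is nonisotrivial with real multiplication by $\OO_F$, and $\sigma_1,\dots,\sigma_n$ are the real embeddings of $F$.

\subsection*{Hodge norms}
Over the locus of good reduction, the first homology of the fibers is a local system $\Lambda$ of projective $\OO_F$-modules of rank two. Put $V=\Lambda\otimes\Q$. Each fiber of $V_i=V\otimes_{F,\sigma_i}\R$ is a complex line, with complex structure $J$. If $Q$ is a polarization of $V$ and $\epsilon_i$ are the primitive idempotents of $F\otimes\R$, then $\sum_iQ(\epsilon_i\,\cdot,\epsilon_i\,\cdot)$ is a rational polarization for which $F$ is self-adjoint. It is the trace of a flat alternating $F$-bilinear form $\langle\ ,\ \rangle$, which we are free to multiply by a totally positive element of $F$. In particular the monodromy group $\Gamma$ lies in $\SL(\Lambda)$. The Hodge norm on $V_i$ is given by $|v|_i^2=\langle v,Jv\rangle$, and
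\[|\sigma_i\langle v,v'\rangle|\le|v|_i|v'|_i\qquad(v,v'\in V).\]

Let $v\ne0$ be a local flat section of $V$, and choose a flat $v^*$ with $\langle v,v^*\rangle=1$. In $V_i$ we have $v^*=\tau_iv$ for a holomorphic function $\tau_i$ with values in the upper half-plane $\HH$, and
\[|v|_i^{-2}=\Imag\tau_i.\]
Thus \emph{$|v|_i^{-2}$ is a positive harmonic function}. The $\tau_i$ are the coordinates of the period map.

The group $\Gamma$ is not abelian. Otherwise it would be finite by Deligne's semisimplicity theorem \cite[4.2.9]{deligne}, and the period map would be constant. It follows that no $\tau_i$ is constant. It also follows that $\Gamma$ fixes no nonzero vector, so that $A(K)_\tor=(V/\Lambda)^\Gamma$ is finite.

The local monodromy at a point of $C$ is quasi-unipotent. If it is not $\pm1$, then either it is $\pm(1+N)$ with $N\neq0$ nilpotent, and we call the point a \emph{cusp}, or it has finite order, and we call the point \emph{elliptic}. Let $s_\infty$ and $s_e$ be the numbers of cusps and of elliptic points, and let $U\subset C$ be their complement. The period map extends to the universal cover of $U$, and anything insensitive to the sign of $v$ makes sense on $U$. Hence $U$ is hyperbolic. We give $U$ and its covers the complete metric of curvature $-1$, so that
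\begin{equation}\label{GB}\vol(U)=2\pi(2g-2+s_\infty+s_e).\end{equation}
Integrals with no indicated measure are taken with respect to area.

Let $\kappa_i$ be the norm of $d\tau_i$ for the hyperbolic metrics. It is a function on $U$ which does not depend on $v$, and $\kappa_i\le1$ by the Schwarz lemma. We have
\begin{equation}\label{derivs}
\bigl|\nabla\log|v|_i^2\bigr|=\kappa_i,\qquad\Delta\log|v|_i^2=\kappa_i^2,\qquad\Delta|v|_i^2=2\kappa_i^2|v|_i^2.
\end{equation}
Define $\kappa\ge0$ by $\kappa^2=\frac1n\sum_i\kappa_i^2$. The Hodge bundle of $A$ is the sum of $n$ line bundles $\omega_{\sigma_i}$ on which $F$ acts through $\sigma_i$. When all local monodromies are unipotent, their degrees are computed by the curvature of the Hodge metric:
\begin{equation}\label{degree}\deg\omega_{\sigma_i}=\frac1{4\pi}\int_U\kappa_i^2>0.\end{equation}

A nonzero nilpotent $F$-linear endomorphism of $V$ has the form $N=w\langle v,\cdot\rangle v$ with $w\in F^*$. Its operator norm on $V_i$ is $\|N\|_i=|\sigma_i(w)|\,|v|_i^2$.

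\begin{lemma}\label{cusp}
Suppose continuation along a positive loop around a cusp acts by $\pm(1+N)$, where $N=w\langle v,\cdot\rangle v$. Then $w$ is totally positive, and in a local coordinate $z$ at the cusp
\[\|N\|_i^{-1}=\frac1{2\pi}\log\frac1{|z|}+O(1).\]
\end{lemma}
\begin{proof}
The loop adds $\sigma_i(w)$ to $\tau_i$. So $\exp(2\pi\sqrt{-1}\,\tau_i/|\sigma_i(w)|)$ is a bounded holomorphic function without zeros on the punctured disk, whose winding number is the sign of $\sigma_i(w)$. This sign must be positive, and the function has a simple zero at $z=0$.
\end{proof}

\subsection*{Heights of lines}
Let $M\subset V$ be any $\Gamma$-stable $\OO_F$-lattice of rank two, and let $\fc=\langle M,M\rangle$ be the fractional ideal generated by the values of the form on $M$. For an $F$-line $\ell=Fv$, write $\ell\cap M=\fa v$ and set
\[Y_\ell=\left(\frac{\Nm\fc}{\Nm(\fa)^2\prod_i|v|_i^2}\right)^{1/n}.\]
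This does not depend on $v$. It measures how far the period point of $M$ lies in the direction of the cusp $\ell$. By \eqref{derivs},
\begin{equation}\label{derivY}|\nabla\log Y_\ell|\le\kappa,\qquad\Delta\log Y_\ell=-\kappa^2.\end{equation}

\begin{lemma}\label{heights} In every fiber of $V$:
\begin{enumerate}
\item if $\ell\ne\ell'$, then $Y_\ell Y_{\ell'}\le1$;
\item if $0\ne v\in M$, then $\Nm(\fc)^{1/n}\le Y_{Fv}\prod_i|v|_i^{2/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $0\ne\fa\fa'\langle v,v'\rangle\subset\fc$, so $\Nm\fc\le\Nm(\fa\fa')\prod_i|v|_i|v'|_i$. In (2) we have $\fa\supset\OO_F$, so $\Nm\fa\le1$.
\end{proof}

\subsection*{Torsion and traces}
Write $A(K)_\tor=\Lambda'/\Lambda\cong\OO_F/\fm\oplus\OO_F/\fn$ with $\fm\mid\fn$. For $\alpha\in\End_F(V)$ let $\bar\alpha=\tr(\alpha)-\alpha$, which is the adjoint of $\alpha$ for $\langle\ ,\ \rangle$. Consider the lattice
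\[\cI=\{\alpha\in\End_F(V)\mid\alpha\Lambda'\subset\Lambda\text{ and }\bar\alpha\Lambda'\subset\Lambda\}.\]
For $\gamma\in\Gamma$ we have $\bar\gamma=\gamma^{-1}$. Hence $\gamma-1\in\cI$ and $\gamma\cI=\cI$.

\begin{lemma}\label{traces}
If $\alpha_1,\alpha_2,\alpha_3\in\cI$, then $\det\alpha_1$ and $\tr(\alpha_1\alpha_2)$ lie in $\fm\fn$, and $\tr(\alpha_1\alpha_2\alpha_3)$ lies in $\fm\fn^2$.
\end{lemma}
\begin{proof}
Localize at a prime of $\OO_F$ and choose a basis $v_1,v_2$ of $\Lambda$ such that $\Lambda'=\fn^{-1}v_1\oplus\fm^{-1}v_2$. Then
\[\cI=\begin{pmatrix}\fn&\fm\\\fn&\fn\end{pmatrix}.\]
Each monomial in the three expressions involves at most one upper right entry.
\end{proof}

\section{Area bounds}\label{areas}

\subsection*{Green functions}
Let $S\to U$ be a connected covering, usually of infinite degree. By a \emph{puncture} of $S$ we mean an end which maps isomorphically to a punctured disk around a point of $C\smallsetminus U$. Given a nonempty set $\Sigma$ of punctures, let $\bar S=S\cup\Sigma$. We normalize the Green function $G_c$ of $\bar S$ with pole $c$ by $\Delta G_c=-\delta_c$. We will often use the following consequence of the Riesz decomposition. If $\phi$ is a positive superharmonic function on $S$ with $\phi\ge\frac{m_c}{2\pi}\log\frac1{|z|}-O(1)$ near each $c\in\Sigma$, where $m_c>0$, then the Green functions of $\bar S$ exist and
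\begin{equation}\label{riesz}\phi\ge\sum_{c\in\Sigma}m_cG_c.\end{equation}

\begin{lemma}\label{green}
Suppose $\Sigma$ is finite and $\bar S$ has Green functions. Put $u=\sum_{c\in\Sigma}G_c$. For a regular value $t>0$ of $u$, let $\mu_t$ be the measure $|\nabla u|\,ds$ on $\{u=t\}$.
\begin{enumerate}
\item Brownian motion on $\bar S$ started at $c\in\Sigma$ reaches $\{u=t\}$ almost surely, and $\mu_t$ is the sum over $c$ of the hitting distributions. In particular $\mu_t$ has mass $|\Sigma|$.
\item For every Borel set $T\subset S$ we have $\vol(T)\ge\int_0^\infty\mu_t(T)\,t^{-2}dt$. In particular $\vol\{u>t\}\ge|\Sigma|/t$ for all $t>0$.
\item If $|\Sigma|=1$ and $V$ contains a flat $F$-line over $S$, then $\int_{\{u>t\}}\kappa_i^2\le4/t$ for all $i$ and all $t>0$.
\end{enumerate}
\end{lemma}
Brownian motion is taken for any smooth conformal metric on $\bar S$; hitting distributions do not depend on the choice.
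\begin{proof}
Exhaust $\bar S$ by relatively compact smooth domains $D\supset\Sigma$, and let $u_D$ be the corresponding sum of Green functions of $D$, extended by zero. Then $u-u_D$ is the harmonic function on $D$ with boundary values $u$, and it decreases to $0$ as $D$ grows.

(1) The probability of leaving $D$ before reaching $\{u=t\}$ is at most $(u-u_D)(c)/t$, which tends to $0$. Put $\Omega=\{u>t\}$. By the maximum principle, $u-t$ differs from the sum of the Green functions of $\Omega\cap D$ with poles in $\Sigma$ by at most $u-u_D$. So $u-t$ is the corresponding sum of Green functions of $\Omega$. Its normal derivative is therefore the sum of the harmonic measures.

(2) As $u$ is positive and harmonic on $S$, the Schwarz lemma gives $|\nabla u|\le u$. Hence $\vol(T)\ge\int_T|\nabla u|^2u^{-2}$, and we apply the coarea formula.

(3) If $v$ is a local flat generator of the line, the vector field $\nabla\log|v|_i^2$ is globally defined on $S$. It has length $\kappa_i$ and divergence $\kappa_i^2$. The function $\psi=\min(1,u_D/t)$ has $\int|\nabla\psi|^2=1/t$, and
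\[\int\psi^2\kappa_i^2=-2\int\psi\,\nabla\psi\cdot\nabla\log|v|_i^2\le2t^{-1/2}\left(\int\psi^2\kappa_i^2\right)^{1/2}.\]
There is no boundary term at the puncture, since the vector field is bounded and the lengths of the horocycles tend to $0$. Thus $\int\psi^2\kappa_i^2\le4/t$, and we let $D$ grow.
\end{proof}

\subsection*{Counting punctures}
The next lemma is a variant of the boundary multiplicity bound of \cite{BT}. It rests on the same fact, namely that the geometric mean of the $\Imag\tau_i$ is superharmonic.

\begin{lemma}\label{fewcusps}
Let $\fd\neq0$ be an ideal such that $\tr(NN')\in\fd$ whenever $N,N'$ are nilpotent and $1+N$, $1+N'$ lie in $\pm\Gamma$. Then $\vol(U)\ge s_\infty\Nm(\fd)^{1/2n}$.
\end{lemma}
\begin{proof}
The $F$-lines in the fibers of $V$ form a covering space of $U$. A cusp with local monodromy $\pm(1+N)$ determines a puncture of this space, given by the line $\ker N$. Let $S$ be a component containing a nonempty set $\Sigma$ of these punctures.

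An element of $\Gamma$ preserving $\ker N$ conjugates $N$ to its multiple by the square of a unit. So for each $c\in\Sigma$ the function $\prod_i\|N\|_i^{-1/n}$ continues to a single-valued function on $S$. It is superharmonic, being locally a geometric mean of positive harmonic functions. The functions attached to the various $c\in\Sigma$ are proportional; let $Z$ be the largest. By Lemma \ref{cusp} and \eqref{riesz} we have $Z\ge\sum_{c\in\Sigma}G_c$. By Lemma \ref{green}, the set $\{Z>\Nm(\fd)^{-1/2n}\}$ has area at least $|\Sigma|\Nm(\fd)^{1/2n}$.

It remains to see that the union of these sets, over all $S$, injects into $U$. Two distinct points over the same point of $U$ would give $N=w\langle v,\cdot\rangle v$ and $N'=w'\langle v',\cdot\rangle v'$ with $Fv\ne Fv'$. Then $\tr(NN')=-ww'\langle v,v'\rangle^2$ is a nonzero element of $\fd$. But its norm has absolute value at most $\prod_i\|N\|_i\|N'\|_i<\Nm\fd$.
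\end{proof}

\begin{lemma}\label{fewelliptic}
Let $\fd\ne0$ be an ideal such that $\tr[\gamma,\gamma']\equiv2\bmod\fd$ for all $\gamma,\gamma'\in\Gamma$. If $\Nm\fd\ge(10n)^{8n}$, then $\vol(U)\ge8\pi s_e$.
\end{lemma}
\begin{proof}
An element $\gamma\neq\pm1$ of $\Gamma$ of finite order $k$ acts on each factor of $\HH^n$ by a nontrivial rotation, so it has a unique fixed point. Also $\sqrt{k/2}\le\varphi(k)\le2n$, so $k\le8n^2$. The fixed points of such elements form a $\Gamma$-set, hence a covering space of $U$, and each elliptic point determines a puncture of this space. Let $S$ be a component containing a nonempty set $\Sigma$ of these punctures.

On $S$ let $d_i$ be the distance in the $i$th factor between the period point and the marked fixed point. Locally $\tanh(d_i/2)=|\zeta_i|$, with $\zeta_i$ holomorphic and nonconstant. So $\phi_i=-\log|\zeta_i|$ is positive and superharmonic on $S$. Near a puncture in $\Sigma$ with monodromy of order $k$, the bounded function $\zeta_i^k$ is single-valued but $\zeta_i$ is not, so $\zeta_i^k$ vanishes at the puncture. By \eqref{riesz},
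\[\phi_i\ge\frac{2\pi}{8n^2}\,u,\qquad u=\sum_{c\in\Sigma}G_c.\]
The set $\{u>1/8\pi\}$ has area at least $8\pi|\Sigma|$. On it $\phi_i>1/(32n^2)$, and hence $e^{d_i}=\coth(\phi_i/2)\le1+2/\phi_i\le65n^2$.

Again the union of these sets injects into $U$. Otherwise we find elements $\gamma,\gamma'$ of finite order with distinct fixed points, such that they and their inverses have operator norm at most $65n^2$ on every $V_i$. Then
\[|\sigma_i(\tr[\gamma,\gamma']-2)|\le2(65n^2)^4+2<(10n)^8\]
for all $i$, which forces $\tr[\gamma,\gamma']=2$. So $\sigma_i(\gamma)$ and $\sigma_i(\gamma')$ have a common complex eigenvector for each $i$. They then have the same fixed point in $\HH$, a contradiction.
\end{proof}

From \eqref{GB} we record the
\begin{cor}\label{volgenus}
If $\vol(U)\ge8\pi s_\infty$ and $\vol(U)\ge8\pi s_e$, then $\vol(U)\le8\pi(g-1)$.\qed
\end{cor}

\section{Geometric torsion: the optimal bound}\label{torsionsection}

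Theorem \ref{torsion} is a consequence of the following area estimate.

\begin{prop}\label{main}
Suppose that all local monodromies are unipotent, and that some cusp has monodromy $1+N$ with $N=\langle v,\cdot\rangle v$. Let $M\subset V$ be a $\Gamma$-stable $\OO_F$-lattice of rank two with $\gamma v-v\in M$ for all $\gamma\in\Gamma$. Then
\[\vol(U)\ge2^{-79}\Nm(\langle M,M\rangle)^{1/n}.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{torsion} given Proposition \ref{main}]
If $\Nm(\fm\fn)<(8\pi)^{2n}$, then $\Nm(\fm\fn^2)<(8\pi)^{4n}$ and we are done. So assume $\Nm(\fm\fn)\ge(8\pi)^{2n}$.

By Lemma \ref{traces}, $2-\tr\gamma=\det(\gamma-1)\in\fm\fn$ for all $\gamma\in\Gamma$. If $\gamma$ is quasi-unipotent, all conjugates of $2-\tr\gamma$ lie in $[0,4]$, so $\tr\gamma=2$ and $\gamma$ is unipotent. In particular all local monodromies are unipotent and $s_e=0$. By Lemma \ref{traces} we may apply Lemma \ref{fewcusps} with $\fd=\fm\fn$, and Corollary \ref{volgenus} gives $\vol(U)\le8\pi(g-1)$.

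A place of bad reduction has nontrivial monodromy $1+N$ by the criterion of N\'eron--Ogg--Shafarevich. By Lemma \ref{cusp} we can rescale the form so that $N=\langle v,\cdot\rangle v$. The lattice $M=\cI v$ satisfies the hypotheses of the proposition. Since $N\in\cI$, Lemma \ref{traces} shows that for $\alpha,\beta\in\cI$
\[\langle\alpha v,\beta v\rangle=\langle v,\bar\alpha\beta v\rangle=\tr(N\bar\alpha\beta)\in\fm\fn^2.\]
Therefore $\Nm(\fm\fn^2)^{1/n}\le2^{79}\vol(U)\le2^{84}g$.
\end{proof}

For the rest of the section we keep the hypotheses of Proposition \ref{main}, and define the heights $Y_\ell$ using $M$.

\subsection*{Continuing the vanishing cycle}
Let $\tilde S\to U$ be the connected covering whose points over $x$ are the continuations of $v$ to $x$, and let $S\to U$ be the one whose points are the continuations of the line $Fv$. We still write $v$ for the tautological section over $\tilde S$. The covering $\tilde S\to S$ is Galois with group
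\[\Xi=\{\xi\in\OO_F^*\mid\xi v\in\Gamma v\},\]
which may be infinite. Our cusp lifts to a puncture $\tilde c$ of $\tilde S$, lying over a puncture $c$ of $S$. We fill in $c$ and all of the $\xi\tilde c$; the covering remains unramified. On $\tilde S$ put
\[a_i=|v|_i^2,\qquad\bar a=\frac1n\sum_ia_i.\]
These functions tend to $0$ at the added points.

By Lemma \ref{cusp}, the positive harmonic function $1/a_i$ has a logarithmic pole of mass $\sigma_i(\xi)^2$ at $\xi^{-1}\tilde c$. Hence the Green function $\tilde u$ with pole $\tilde c$ exists, and \eqref{riesz} gives $1/a_i\ge\sum_\xi\sigma_i(\xi)^2\,\tilde u\circ\xi$. For a nonnegative function $\phi$ on $\tilde S$, write $\phi^\flat=\sum_{\xi\in\Xi}\phi\circ\xi$, regarded as a function on $S$. Since $a_i\circ\xi=\sigma_i(\xi)^2a_i$, the last inequality says that
\begin{equation}\label{units}(\tilde u\,a_i)^\flat\le1\qquad\text{for all }i.\end{equation}
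As $\bar a$ is bounded below by the $\Xi$-invariant function $\prod_ia_i^{1/n}$, the function $u=\tilde u^\flat$ is finite on $S$. It is the Green function of $S\cup\{c\}$ with pole $c$. We also regard $u$ as a function on $\tilde S$.

For a regular value $t$ of $u$, let $\tilde\mu_t$ be the distribution of the point where Brownian motion started at $\tilde c$ first meets $\{u=t\}$. By Lemma \ref{green} and lifting of paths, this is a probability measure, and its image on $S$ is $\mu_t$.

\begin{lemma}\label{dynkin}
Let $W\ge0$ be a smooth function on $\tilde S$ which tends to $0$ at the added points. Suppose $\Delta W\le\rho$, where $\rho\ge0$ is continuous. Then
\[\int W\,d\tilde\mu_t\le\int_{\{u>t\}\subset S}(\tilde u\rho)^\flat.\]
\end{lemma}
\begin{proof}
Let $H$ be the Green potential, on the filled-in surface $\tilde S$, of the restriction of $\rho$ to $\{u>t\}$. The right side is $H(\tilde c)$, which we may assume finite. The function $W+H$ is nonnegative and superharmonic on $\{u>t\}$, the added points being removable. Optional stopping and Fatou's lemma give $\int W\,d\tilde\mu_t\le(W+H)(\tilde c)=H(\tilde c)$.
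\end{proof}

\subsection*{An auxiliary mean}
To keep the constants independent of $n$, we need a mean of the $a_i$ which behaves well under sums and on which no single $a_i$ has much influence. For $\mathbf a\in\R_{>0}^n$ define
\[\Phi_{\mathbf a}(r)=\frac1r\prod_i(1+ra_i)^{2/n},\qquad q(\mathbf a)=\min_{r>0}\Phi_{\mathbf a}(r).\]
As a function of $\log r$, $\log\Phi_{\mathbf a}$ has positive second derivative and slope increasing from $-1$ to $1$. So the minimum is attained at a unique point $r(\mathbf a)$, and $q$ is smooth.

\begin{lemma}\label{mean} Let $\bar a,\bar a'$ be the arithmetic means of $\mathbf a,\mathbf a'\in\R_{>0}^n$.
\begin{enumerate}
\item $q(\mathbf a)\le4\bar a$.
\item If $\bar a,\bar a'\le X$, then $\prod_i(a_i+a_i')^{2/n}\le4X\max\{q(\mathbf a),q(\mathbf a')\}$.
\item For $a_i=|v|_i^2$, the function $q=q(\mathbf a)$ on $\tilde S$ satisfies $|\nabla\log q|\le2\kappa$ and $\Delta\log q\le2\kappa^2$.
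\end{enumerate}
\end{lemma}
\begin{proof}
The inequality of arithmetic and geometric means gives $\Phi_{\mathbf a}(1/X)\le4X$ whenever $\bar a\le X$. This proves (1).

The point $r=r(\mathbf a)$ satisfies $\frac1n\sum_i\frac{ra_i}{1+ra_i}=\frac12$, so $r\ge1/\bar a$ by concavity. For (2) we may assume $r\le r(\mathbf a')$. Since $\Phi_{\mathbf a'}$ decreases up to $r(\mathbf a')$, we get $\Phi_{\mathbf a'}(r)\le\Phi_{\mathbf a'}(1/X)\le4X$. Now $r(a_i+a_i')\le(1+ra_i)(1+ra_i')$, so
\[\prod_i(a_i+a_i')^{2/n}\le\Phi_{\mathbf a}(r)\Phi_{\mathbf a'}(r)\le4Xq(\mathbf a).\]

For (3), fix a point of $\tilde S$ and let $r$ be the minimizer there. At that point $\log q$ is touched from above by $-\log r+\frac2n\sum_i\log(1+ra_i)$. We have $|\nabla\log(1+ra_i)|\le\kappa_i$. Moreover $\log(1+ra_i)=\log a_i+\log(r+1/a_i)$, and the last term is superharmonic, so $\Delta\log(1+ra_i)\le\kappa_i^2$.
\end{proof}

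\subsection*{Nondivergence}
Fix a smooth convex function $\theta:\R\to\R$ which vanishes on a neighborhood of $(-\infty,0]$, with $\theta'=1$ on $[1,\infty)$ and $\theta''\le2$. Then $x-1\le\theta(x)\le\max(x,0)$. On $\tilde S$ define
\[\eta=\sum_{\ell\ne Fv}\theta(\log Y_\ell),\]
where $\ell$ runs over the $F$-lines in the fiber other than the tautological one. The functions $\log Y_\ell$ are $1$-Lipschitz, so by Lemma \ref{heights}(1) at most one term is nonzero near any given point. Thus $\eta$ is smooth. It vanishes near the added points, where $Y_{Fv}>1$. By construction,
\begin{equation}\label{Yeta}Y_\ell\le e^{1+\eta}\qquad\text{for all }\ell\ne Fv.\end{equation}
From \eqref{derivY} we obtain
\begin{equation}\label{deriveta}|\nabla\eta|\le\kappa,\qquad\Delta\eta\le2\kappa^2,\qquad\Delta\eta=-\kappa^2\ \text{ where }\eta>1.\end{equation}

We do not try to bound $\eta$ itself on the level sets of $u$, because the period map could be nearly constant over a large region on which $\eta$ is large. In that case, however, $v$ stays shorter than expected. The second estimate below says that the gain makes up for the loss.

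\begin{lemma}\label{nondiv}
For every regular value $t$ of $u$,
\[\int t\bar a\,d\tilde\mu_t\le8\qquad\text{and}\qquad\int\bigl(tqe^{6\eta}\bigr)^{1/16}d\tilde\mu_t\le128.\]
\end{lemma}
\begin{proof}
Put $I(t)=\int_{\{u>t\}\subset S}\kappa^2$. Lemma \ref{green}(3) gives $I(t)\le4/t$. By \eqref{derivs} and \eqref{units} we have $(\tilde u\,\Delta\bar a)^\flat\le2\kappa^2$, so the first inequality follows from Lemma \ref{dynkin}.

Now let $b=1/16$ and $W=(tqe^{6\eta})^b$. By Lemma \ref{mean}(3) and \eqref{deriveta}, $|\nabla\log W|\le\kappa/2$, and
\[\frac{\Delta W}W=\Delta\log W+|\nabla\log W|^2\le\frac{2\kappa^2+6\Delta\eta}{16}+\frac{\kappa^2}4.\]
Where $\eta>1$ the right side is $0$. Where $\eta\le1$ it is at most $\frac98\kappa^2$, and there $W\le(4e^6t\bar a)^b$ by Lemma \ref{mean}(1). Since $\frac98(4e^6)^b<2$, we conclude that everywhere
\[\Delta W\le\rho:=2(t\bar a)^b\kappa^2.\]
H\"older's inequality and \eqref{units} give $(\tilde u\bar a^b)^\flat\le u^{1-b}$. As $W$ tends to $0$ at the added points, Lemma \ref{dynkin} yields
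\begin{align*}
\int W\,d\tilde\mu_t&\le2t^b\int_{\{u>t\}\subset S}u^{1-b}\kappa^2\\
&=2t^b\left(t^{1-b}I(t)+(1-b)\int_t^\infty x^{-b}I(x)\,dx\right)\le\frac8b=128.\qedhere
\end{align*}
\end{proof}

\subsection*{Conclusion of the proof}
\begin{proof}[Proof of Proposition \ref{main}]
Put $B=\Nm(\langle M,M\rangle)^{1/n}$ and $t_0=2^{78}/B$. Let $\tilde T\subset\tilde S$ be the set where
\[u>t_0,\qquad u\bar a\le2^5,\qquad uqe^{6\eta}\le2^{144},\]
and let $T$ be its image in $S$. Both sets are $\sigma$-compact. For a regular value $t>t_0$, Lemma \ref{nondiv} and Markov's inequality show that each of the last two conditions fails with $\tilde\mu_t$-probability at most $1/4$. Hence $\mu_t(T)\ge\tilde\mu_t(\tilde T)\ge1/2$, and Lemma \ref{green}(2) gives
\[\vol(T)\ge\frac1{2t_0}=2^{-79}B.\]

It now suffices to show that $T$ injects into $U$. Suppose two points of $\tilde T$ lie over the same point of $U$ but have distinct images in $S$. They are given by linearly independent vectors $v,v'$ in the same fiber; we mark the values of functions at the second point with a prime. The difference $v-v'$ is a nonzero element of $M$, and the line $\ell$ which it spans is neither $Fv$ nor $Fv'$. By \eqref{Yeta}, $Y_\ell\le e^{1+\min(\eta,\eta')}$. Also $|v-v'|_i^2\le2(a_i+a_i')$. Applying Lemma \ref{heights}(2), and then Lemma \ref{mean}(2) with $X=2^5/t_0$, we find
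\begin{align*}
B&\le2Y_\ell\prod_i(a_i+a_i')^{1/n}\le4e\left(\frac{2^5}{t_0}\max(q,q')\,e^{2\min(\eta,\eta')}\right)^{1/2}\\
&\le\frac{4e\cdot2^{149/2}}{t_0}<\frac{2^{78}}{t_0}=B.
\end{align*}
This contradiction completes the proof.
\end{proof}

\begin{remark}
For the modular curve of full level $b$, the cusps have width $b$ and $M=b\Lambda$. Thus $\langle M,M\rangle=(b^3)$, and the area is indeed of order $b^3$. One of the three factors of $b$ comes from the width of the cusp. We know of no substitute for it when $A$ has good reduction everywhere.
\end{remark}

\section{Reduction modulo $p$}\label{modp}

In this section we prove Theorem \ref{height}, and we assume its hypotheses. Write $\F=\OO_F/\fp$, and let $e$ and $f$ now denote the ramification index and the residue degree of $\fp$. If $G\subset A[\fp]$ is the given line, we have $\OO_F$-linear isogenies
\[A_0=A\longrightarrow A_1=A/G\longrightarrow A_2=A/A[\fp],\]
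and each of the two kernels is one-dimensional over $\F$. All three varieties have rational $3$-torsion, so they are semistable. They have the same height $h=h(A)$.

\subsection*{Integral models}
By Zarhin's trick $(A_k\times A_k^\vee)^4$ is principally polarized, and it has a full level $3$ structure. All of our data descend to a finitely generated subfield of $\CC$ containing the $\sigma_i(F)$. Embed this subfield in the fraction field of a complete discrete valuation ring $R$ with residue field $\bar\F_p$. From now on we work over this fraction field; degrees of vector bundles on $C$ are unaffected.

As $p\ne3$, the Siegel moduli space of level $3$ has a projective toroidal compactification over $R$ carrying a semiabelian scheme \cite[IV.6.7, V.5.8]{FC}. We take a projective model of $C$, form the closure of the graph of the three moduli maps, and resolve its singularities. This gives a regular projective flat model $\cC/R$ of $C$ over which the $(A_k\times A_k^\vee)^4$ extend to semiabelian schemes.

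Over a normal base, a homomorphism between the generic fibers of semiabelian schemes extends uniquely \cite[I.2.7]{FC}. Applying this to the projectors, we see that $A_k$ extends to a semiabelian scheme $\cA_k/\cC$. The $\OO_F$-actions and the maps $\cA_k\to\cA_{k+1}$ extend as well. Multiplication by $p$ factors through these maps, so they are fiberwise isogenies, and hence flat and quasi-finite.

Let $\omega_k$ be the Hodge bundle of $\cA_k$. Pullback gives inclusions $\omega_2\subset\omega_1\subset\omega_0$, which are equalities on the generic fiber. The ring $\OO_F\otimes\Z_p$ acts on $\omega_k$; let $\omega_{k,\fp}$ be the direct summand belonging to the completion $\OO_{F,\fp}$. Let $\iota_j:W(\F)\to R$, for $j\in\Z/f$, be the embeddings of the Witt vectors, numbered so that $\iota_j=\iota_{j-1}^p$ on Teichm\"uller representatives. Under $W(\F)\subset\OO_{F,\fp}$ we have the eigenspace decomposition
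\[\omega_{k,\fp}=\bigoplus_{j\in\Z/f}\omega_{k,j}.\]
For $k=0,1$, put $Q_{k,j}=\omega_{k,j}/\omega_{k+1,j}$. We use additive notation for line bundles.

\begin{lemma}\label{raynaud}
For $k=0,1$ and $j\in\Z/f$ there are line bundles $L_{k,j}$ and effective vertical divisors $D_{k,j}$ on $\cC$ such that $Q_{k,j}\cong L_{k,j}|_{D_{k,j}}$ and
\begin{equation}\label{classes}D_{k,j}\sim L_{k,j}-pL_{k,j-1}\sim\det\omega_{k,j}-\det\omega_{k+1,j}.\end{equation}
\end{lemma}
\begin{proof}
Let $\cG$ be the kernel of $\cA_k\to\cA_{k+1}$. It is a separated, quasi-finite and flat $\F$-vector space scheme, and its conormal sheaf along the zero section is $\omega_\cG=\bigoplus_jQ_{k,j}$. We first replace $\cG$ by a \emph{finite} flat scheme with the same conormal sheaf.

Over the henselization of $\cC$ at a point $z$, the finite part of $\cG$ is a finite flat $\F$-subspace scheme. Its rank, which is the rank of the fiber $\cG_z$, is therefore $1$ or $|\F|$. So $\cC$ is covered by the open set $\cU_1$ where this rank is $|\F|$, over which $\cG$ is finite, and the open set $\cU_2$ where $\omega_\cG=0$, over which $\cG$ is \'etale.

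We claim that the generic fiber of $\cG$ is unramified at every codimension one point $z$ of $\cU_2$. This is clear if $z\in\cU_1$. Otherwise the fiber $\cA_{k,z}$ is not proper. The character group of its toric part is then a nonzero torsion-free $\OO_F$-module, so it has rank at least $n$ and $\cA_{k,z}$ is a torus. By the uniformization of degenerating abelian varieties, the quotient of $A_k[p]$ by its finite part at $z$ is unramified \cite[III.7]{FC}. The finite part of $\cG$ at $z$ is trivial, so the generic fiber of $\cG$ injects into this quotient. This proves the claim.

By purity of the branch locus, the generic fiber of $\cG$ extends to a finite \'etale $\F$-vector space scheme over $\cU_2$, which agrees with $\cG$ over $\cU_1\cap\cU_2$. Gluing it to $\cG|_{\cU_1}$, we get a finite flat $\F$-vector space scheme $\bar\cG/\cC$ of rank $|\F|$ with $\omega_{\bar\cG}=\omega_\cG$.

The base $\cC$ is an integral $W(\F)$-scheme of generic characteristic $0$, so Raynaud's classification applies \cite[1.2.2, 1.4.1]{raynaud}. It provides line bundles $L_j$ and maps $\delta_j:L_{j-1}^{\otimes p}\to L_j$ such that $\OO_{\bar\cG}$ is the quotient of $\Sym(\bigoplus_jL_j)$ by the relations $x^p=\delta_j(x^{\otimes p})$ for $x\in L_{j-1}$, and $\F^*$ acts on $L_j$ through $\iota_j$. Hence $Q_{k,j}=\coker\delta_j$. We take $L_{k,j}=L_j$ and let $D_{k,j}$ be the divisor of $\delta_j$. Computing the zeroth Fitting ideal of $Q_{k,j}$ from its two presentations gives \eqref{classes}.
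\end{proof}

\subsection*{A degree formula}
Let $h_\fp$ be the degree of $\omega_{0,\fp}$ on the generic fiber. There $\omega_{0,\fp}$ is the sum of $ef$ of the line bundles $\omega_{\sigma_i}$, so $h_\fp>0$ by \eqref{degree}.

\begin{prop}\label{formula} We have
\[\frac{\ord_R(p)}e\,h_\fp=\frac12\sum_{k,j}(L_{k,j}+pL_{k,j-1})\cdot D_{k,j}.\]
In particular, some $L_{k,j}$ has nonzero degree on some irreducible component of the special fiber of $\cC$.
\end{prop}
\begin{proof}
Let $\cK$ be the relative canonical bundle of $\cC/R$. For a coherent sheaf $Q$ supported on the special fiber, let $[Q]$ be the vertical divisor given by its generic lengths, and put
\[\varepsilon(Q)=\chi(Q)+\tfrac12\cK\cdot[Q],\]
where $\chi$ is computed using lengths over $R$. Then $\varepsilon$ is additive in exact sequences. For an effective vertical divisor $D$ and a line bundle $L$, Riemann--Roch and adjunction give $\chi(L|_D)=L\cdot D-\frac12D\cdot(D+\cK)$. So by Lemma \ref{raynaud},
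\[\varepsilon(Q_{k,j})=L_{k,j}\cdot D_{k,j}-\tfrac12D_{k,j}^2=\tfrac12(L_{k,j}+pL_{k,j-1})\cdot D_{k,j}.\]
The right side of the formula is therefore $\varepsilon(\omega_{0,\fp}/\omega_{2,\fp})$.

Choose $\varpi\in\fp\smallsetminus\fp^2$ which is a unit at the other primes above $p$. Multiplication by $\varpi$ is the composition of $\cA_0\to\cA_2$ with an isogeny of degree prime to $p$, so $\omega_{2,\fp}=\varpi\omega_{0,\fp}$. It follows that $\omega_{0,\fp}/p\omega_{0,\fp}$ is filtered by $e$ copies of $\omega_{0,\fp}/\omega_{2,\fp}$. It is also filtered by $\ord_R(p)$ copies of the restriction of $\omega_{0,\fp}$ to the special fiber. By flatness, the value of $\varepsilon$ on this restriction is
\[\bigl(h_\fp+ef(1-g)\bigr)+\tfrac12ef(2g-2)=h_\fp.\]
Comparing the two filtrations gives the formula.
\end{proof}

\begin{remark}
Consider the modular curve of level $\Gamma(3)\cap\Gamma_0(p)$ over $R=W(\bar\F_p)$. Then $D_0$ and $D_1$ are the two components of the Deligne--Rapoport model, and $L_k\cdot D_k=1$. The formula reads $h=p+1$.
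\end{remark}

\subsection*{Positivity in characteristic $p$}
Let $Y$ be a smooth projective curve over $\bar\F_p$, with absolute Frobenius $\Fr$, and let $\cB/Y$ be a semiabelian scheme. We use three known results.
\begin{enumerate}
\item[(a)] The Hodge bundle satisfies $\deg\omega_\cB\ge0$ \cite[V.2.2]{FC}.
\item[(b)] A subbundle $P\subset\Lie\cB$ which is stable under the $p$th power map is the Lie algebra of a finite flat subgroup of height one. The quotient $\cB'$ of $\cB$ by this subgroup is a semiabelian scheme, and $\deg\omega_{\cB'}=\deg\omega_\cB-(p-1)\deg P$ \cite[Theorems 2.8 and 2.9]{yuan}.
\item[(c)] After enough pullbacks by $\Fr$, the Harder--Narasimhan quotients of any vector bundle on $Y$ are strongly semistable \cite[Theorem 2.7]{langer}.
\end{enumerate}
The way in which they are combined below is due to R\"ossler \cite{rossler} and Yuan \cite{yuan}.

\begin{lemma}\label{nef}
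If $\deg\omega_\cB<p-1$, then every direct summand of $\omega_\cB$ has degree between $0$ and $\deg\omega_\cB$.
\end{lemma}
\begin{proof}
It is enough to show that $\Lie\cB$ has no subsheaf of positive degree. Suppose it has one. Choose $m$ as in (c) for $\Lie\cB$, let $\cB_m$ be the pullback of $\cB$ by $\Fr^m$, and let $P\subset\Lie\cB_m$ be the part of the Harder--Narasimhan filtration with positive slopes. As $P$ has maximal degree among subsheaves, $\deg P\ge p^m$.

All slopes of $\Fr^*P$ are positive, and no slope of $(\Lie\cB_m)/P$ is positive. So the linear map $\Fr^*P\to(\Lie\cB_m)/P$ induced by the $p$th power vanishes. By (b), $\cB_m$ has a semiabelian quotient whose Hodge bundle has degree
\[p^m\deg\omega_\cB-(p-1)\deg P\le p^m\bigl(\deg\omega_\cB-(p-1)\bigr)<0.\]
This contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Suppose $h<p-1$, and let $Y$ be the normalization of an irreducible component of the special fiber of $\cC$. For $k=0,1,2$, the degrees of $\omega_k$ on the components are nonnegative by (a), and their sum with multiplicities is $h$. So $\deg_Y\omega_k\le h$, and Lemma \ref{nef} gives $0\le\deg_Y\omega_{k,j}\le h$. By \eqref{classes}, for $k=0,1$ and all $j$,
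\[|\deg_YL_{k,j}-p\deg_YL_{k,j-1}|\le h<p-1.\]
Choose $j$ so that $|\deg_YL_{k,j-1}|$ is maximal. The left side is then at least $(p-1)|\deg_YL_{k,j-1}|$. So every $L_{k,j}$ has degree $0$ on every component, contrary to Proposition \ref{formula}.
\end{proof}

\section{Geometric isogenies: linear growth in the genus}\label{isogenysection}

We return to the complex curve $C$.

\begin{proof}[Proof of Theorem \ref{isogeny}]
We may assume $p>(10n)^{8n}$, so that $\Nm\fp>(10n)^{8n}>(8\pi)^{2n}$. The group $\Gamma$ preserves a line in $\Lambda/\fp\Lambda$. In a basis adapted to this line, commutators in $\Gamma$ reduce to unipotent matrices, and any nilpotent $N$ with $1+N\in\pm\Gamma$ reduces to a strictly upper triangular matrix. Thus Lemmas \ref{fewcusps} and \ref{fewelliptic} apply with $\fd=\fp$, and Corollary \ref{volgenus} gives $\vol(U)\le8\pi(g-1)$.

The field $K'=K(A[3])$ has degree at most $|\SL_2(\OO_F/3)|\le27^n$ over $K$. We apply Theorem \ref{height} to $A_{K'}$. Using \eqref{degree} and $\kappa_i\le1$, we obtain
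\[p-1\le h(A_{K'})=\frac{[K':K]}{4\pi}\sum_i\int_U\kappa_i^2\le\frac{27^n\,n}{4\pi}\vol(U)\le2n\cdot27^n(g-1),\]
which proves the bound.

Finally, suppose $p$ divides $|A(K)_\tor|$. Then the finite $\OO_F$-module $A(K)_\tor$ has a submodule isomorphic to $\OO_F/\fp$ for some $\fp$ above $p$, so $A$ has a $\fp$-isogeny.
\end{proof}

\end{document}
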